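\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\one{\mathbf{1}}
\def\dist{\operatorname{dist}}

\title[Global controllability with arbitrary boundary reactions]{Global controllability of the heat equation with arbitrary nonlinear boundary reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 93B05; Secondary: 35K58, 35K61, 93B07.}
\keywords{Global exact controllability, nonlinear boundary conditions, dynamic boundary conditions, blow-up, Carleman estimate.}

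\begin{document}

\begin{abstract}
We study the semilinear heat equation with a nonlinear boundary condition that is either dynamic, with surface diffusion, or of Fourier type. We prove that every bounded initial state can be driven exactly to every bounded trajectory, in any positive time, by a control supported in an arbitrary open part of the boundary or of the domain. The boundary nonlinearity is subject to no growth or sign condition, whereas earlier global results required it to be linear up to a power of a logarithm. The bulk nonlinearity may be $o(|y|\log^{3/2}|y|)$. The proof rests on a boundary Carleman estimate with general source terms. It yields controlled states that are large inside the domain but exponentially small on the uncontrolled boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $T>0$ and $N\ge2$, and let $\Omega\subset\mathbb R^N$ be a bounded connected open set with $C^\infty$ boundary $\Gamma$. For $E\subset\overline\Omega$ we write $E_T=(0,T)\times E$. The control region $\cO$ is either a nonempty relatively open subset of $\Gamma$ or a nonempty open subset of $\Omega$, and
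\[
\Gamma'=\Gamma\setminus\cO
\]
is the uncontrolled part of the boundary. We study the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_ty-d\Delta y+f(t,x,y)=v\one_{\cO\cap\Omega} &&\text{in }\Omega_T,\\
&\beta\partial_ty_\Gamma-\delta\Delta_\Gamma y_\Gamma+d\partial_\nu y+g(t,x,y_\Gamma)=v\one_{\cO\cap\Gamma} &&\text{on }\Gamma_T,\\
&y_\Gamma=y_{|\Gamma} &&\text{on }\Gamma_T,\\
&(y,\beta y_\Gamma)|_{t=0}=(y_0,\beta y_{0,\Gamma}).
\end{aligned}\right.
\end{equation}
Here $d>0$, $v$ is the control, $\nu$ is the outer unit normal and $\Delta_\Gamma$ is the Laplace--Beltrami operator. Two regimes are treated together:
\begin{itemize}
\item[(D)] $\beta=1$ and $\delta>0$: a dynamic boundary condition with surface diffusion;
\item[(F)] $\beta=\delta=0$: a nonlinear Fourier (Robin) condition.
\end{itemize}
The functions $f(t,x,\xi)$ and $g(t,x,\xi)$ are measurable. For every $M$, they are bounded and Lipschitz in $\xi\in[-M,M]$, uniformly in $(t,x)$. We also assume that
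\begin{equation}\label{growth}
\sup_{(t,x)}|f(t,x,\xi)|=o\bigl(|\xi|\log^{3/2}|\xi|\bigr)\qquad\text{as }|\xi|\to\infty .
\end{equation}
\emph{Nothing else is assumed about $g$.}

Our purpose is to prove that \eqref{sys} is globally exactly controllable to trajectories in every time. Given any bounded initial state and any bounded uncontrolled solution $y^\sharp$, we find $v\in L^\infty(\cO_T)$ such that the solution exists on $[0,T]$ and satisfies $y(T)=y^\sharp(T)$. On the way, $y_\Gamma$ can be made to follow any prescribed continuous path on $\Gamma'$ with any accuracy. The full statement is Theorem \ref{thm:main}.

Boundary reactions arise in radiative heat transfer, catalysis and phase separation; see \cite{Go} for the derivation of dynamic boundary conditions. The usual laws are far from linear. The radiation law $g=|\xi|^3\xi$ is quartic, and $g=-|\xi|^{q-1}\xi$ with $q>1$ makes large solutions blow up in a very short time.

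For reactions in the bulk, such growth prevents controllability. Fern\'andez-Cara and Zuazua \cite{FZ} proved global controllability under \eqref{growth} with Dirichlet conditions. They also showed that it fails for some $f$ of order $|\xi|\log^q|\xi|$, $q>2$. To our knowledge, all global results in arbitrary time and dimension restrict boundary reactions in a similar way. In case (F), Doubova, Fern\'andez-Cara and Gonz\'alez-Burgos \cite{DFG} obtained approximate controllability for globally Lipschitz $g$, together with local and large-time null controllability results. Fern\'andez-Cara, Gonz\'alez-Burgos, Guerrero and Puel \cite{FGGP} then proved global exact controllability for $g=o(|\xi|\log^{1/2}|\xi|)$. In case (D), Maniar, Meyries and Schnaubelt \cite{MMS} treated nonlinearities of linear growth, and Khoutaibi, Maniar and Oukdach \cite{KMO} reached $g=o(|\xi|\log^{3/2}|\xi|)$. These theorems use interior controls. The papers \cite{FGGP,KMO} also allow gradient terms, which we do not consider.

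Boundary null controllability of the linear system (D) without potentials was proved for square integrable data by Chorfi, El Guermai, Khoutaibi and Maniar \cite{CGKM}. Their Carleman estimate uses fourth order regularity of the adjoint state and does not admit general $L^2$ sources. This is the subject of Open problem 4.2 in the survey \cite{CM}. The present paper goes beyond these works in the following respects:
\begin{itemize}
\item[$\bullet$] the growth condition on $g$ is removed, so that boundary blow-up can always be prevented. As far as we know, this is new even in case (F) with $f=0$ and an interior control;
\item[$\bullet$] the control may act on an arbitrary open part of the boundary, and the bulk term still has the growth allowed in \cite{FZ};
\item[$\bullet$] our Carleman estimate admits arbitrary $L^2$ sources, and it observes only the Dirichlet trace of the state, in $L^1$;
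\item[$\bullet$] the boundary values can be tracked and kept in a prescribed range. With interior controls this covers singular reactions as well.
\end{itemize}

The usual fixed point argument bounds $y_\Gamma$ by the cost of the control. That cost is exponential in the size of the linearized boundary potential, which forces the logarithmic restrictions on $g$. We avoid this by separating the cost from the size of $y_\Gamma$. First we connect the initial state to the target with the help of an artificial heat source supported in a compact subset of $\Omega$. Then we replace this source by a true control. The Carleman weight is smallest on $\Gamma'$. By duality, the correction has size $\e^{Cs}$ inside $\Omega$ but only $\e^{-cs}$ on $\Gamma'$, where $s$ is the Carleman parameter. Letting $s$ grow makes the correction invisible to $g$.

Several ingredients come from earlier work. The weight function is that of Fursikov and Imanuilov \cite{FI}. Absorbing boundary terms by regularity estimates is a device used in \cite{Gu,CGKM}. The iteration in Proposition \ref{prop:obs} follows \cite{LR,Mi}. Absorbing the bulk nonlinearity by a large Carleman parameter on a fixed time interval is in the spirit of \cite{ELM}. Approximate tracking of boundary data for the linear heat equation is studied in \cite{BZ}.

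Section \ref{sec:well} contains the functional setting and the $L^\infty$ estimates. The Carleman estimate is proved in Section \ref{sec:carleman}. In Section \ref{sec:control} we derive observability, construct controls with small boundary values, and prove the main theorem.

\section{Wellposedness and regularity of the solution}\label{sec:well}

\subsection{Notations}
We regard a pair $(y,y_\Gamma)$ as a single function $y$ on $\overline\Omega$, which carries the measure $\d m=\d x+\d S$. Lebesgue spaces on subsets of $Q=(0,T)\times\overline\Omega$ refer to $\d t\,\d m$. We write
\[
\|y\|_E=\|y\|_{L^2(E_T)},\quad |y|_E=\|y\|_{L^1(E_T)},\quad \|y\|=\|y\|_{L^2(Q)},\quad \|y\|_\infty=\|y\|_{L^\infty(Q)},
\]
and we fix $p=N+2$. Constants may depend on $\Omega,\cO,d,\delta,T$ without further mention. Set
\begin{gather*}
\mathbb H=L^2(\overline\Omega,\d x+\beta\,\d S),\qquad \mathbb V=\{y\in H^1(\Omega):\delta y_{|\Gamma}\in H^1(\Gamma)\},\\
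\mathbb E=L^2(0,T;\mathbb V)\cap H^1(0,T;\mathbb V'),
\end{gather*}
with $\mathbb H$ as pivot space. Elements of $\mathbb V$ are defined on $\Gamma$ by their trace. The space $\mathbb E$ embeds continuously in $C([0,T];\mathbb H)$ and in $H^{1/2}(0,T;\mathbb H)$, and compactly in $L^2(Q)$.

Let $\cP y$ be equal to $\partial_ty-d\Delta y$ in $\Omega$ and to $\beta\partial_ty_\Gamma-\delta\Delta_\Gamma y_\Gamma+d\partial_\nu y$ on $\Gamma$. For $y\in\mathbb E$ and $F\in L^2(Q)$, the equation $\cP y=F$ means that, for a.e.\ $t$ and all $\xi\in\mathbb V$,
\[
\langle y',\xi\rangle+d\int_\Omega\nabla y\cdot\nabla\xi\,\d x+\delta\int_\Gamma\nabla_\Gamma y\cdot\nabla_\Gamma\xi\,\d S=\int_{\overline\Omega}F\xi\,\d m .
\]
The adjoint $\cP^*$ is obtained by replacing $y'$ with $-y'$. Let $R(y)$ be equal to $f(t,x,y)$ in $\Omega$ and to $g(t,x,y)$ on $\Gamma$. Then \eqref{sys} reads
\[
\cP y+R(y)=v\one_\cO,\qquad y(0)=y_0\in\mathbb H .
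\]
A \emph{bounded solution} is a solution in $\mathbb E\cap L^\infty(Q)$, or in the corresponding space on a shorter time interval.

\subsection{Regularity estimates}
We first collect some standard facts. They also apply to $\cP^*$, by reversing time.

\begin{proposition}\label{prop:basic}
Let $V\in L^\infty(Q)$, $F\in L^2(Q)$ and $y_0\in\mathbb H$. The problem $\cP y+Vy=F$, $y(0)=y_0$ has a unique solution $y\in\mathbb E$. It satisfies $\|y\|_{\mathbb E}\le C(\|y_0\|_{\mathbb H}+\|F\|)$, where $C$ depends on a bound for $\|V\|_\infty$. Moreover:
\begin{itemize}
\item[(a)] If $y_0\ge0$ and $F\ge0$, then $y\ge0$.
\item[(b)] In case {\rm(D)}, if $V=0$ and $y_0=0$, then $\|y\|_{L^2(0,T;H^2(\Omega))}\le C\|F\|$.
\item[(c)] Suppose that
\begin{equation}\label{Vk}
k\ge1,\qquad |V|\le k^2\text{ in }\Omega_T,\qquad |V|\le B\text{ on }\Gamma_T .
\end{equation}
Then, for $0<t-t_0\le2k^{-2}$,
\[
\|y(t)\|_{L^\infty(\overline\Omega)}\le C_B\Bigl((t-t_0)^{-\frac{N+1}4}\|y(t_0)\|_{\mathbb H}+\|F\|_{L^p((t_0,t)\times\overline\Omega)}\Bigr).
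\]
\end{itemize}
\end{proposition}

\begin{proof}
Existence and uniqueness follow from the variational theory \cite{LM}, and (a) follows by testing with the negative part of $y$. Assertion (b) is maximal regularity for the self-adjoint generator, whose domain is contained in $H^2(\Omega)\times H^2(\Gamma)$; see \cite[Proposition 2.1]{MMS}.

By (a), $|y|\le\e^{k^2(t-t_0)}\tilde y$, where $\tilde y$ solves the problem with potential $-B\one_\Gamma$ and data $|y(t_0)|$, $|F|$. So it suffices to prove (c) for this potential.

In case (D), $\mathbb V$ embeds in $L^{2(N+1)/(N-1)}(\overline\Omega,m)$. The Markov semigroup of $\cP$ is therefore ultracontractive \cite[Section 2.4]{Dav}, with norm at most $Ct^{-(N+1)/2q}$ from $L^q$ to $L^\infty$ for $q\ge2$ and $t\le2$. The potential contributes a factor $\e^{Bt}$.

In case (F), the Robin heat kernel is bounded by $Ct^{-N/2}\e^{-c|x-x'|^2/t}$ for $t\le2$; see \cite{Dan}. (Multiplying the unknown by a smooth positive function makes the Robin coefficient positive.) This gives the norms $Ct^{-N/2q}$ from $L^q(\Omega)$ to $L^\infty$ and $Ct^{-1/2-(N-1)/2q}$ from $L^q(\Gamma)$ to $L^\infty$.

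In both cases (c) follows from Duhamel's formula and H\"older's inequality, because $p>N+1$.
\end{proof}

The next proposition converts $L^2$ bounds into $L^\infty$ bounds at a cost that is only polynomial in the bulk potential.

\begin{proposition}\label{prop:sup}
Assume \eqref{Vk}, and let $\cP z+Vz=F\in L^p(Q)$ with $z(0)=0$. Then
\begin{equation}\label{supglobal}
\|z\|_\infty\le C_B\bigl(k^{N+1}\|z\|+\|F\|_{L^p(Q)}\bigr).
\end{equation}
Suppose also that $F$ is bounded and vanishes in $U_T$, where $U$ is a neighborhood of $\Gamma'$ in $\overline\Omega$. Then
\begin{equation}\label{suplocal}
\|z\|_{L^\infty(\Gamma'_T)}\le C_{B,U}\Bigl(k^{N+1}\|z\|_U+\e^{-k}\bigl(\|z\|_\infty+\|F\|_\infty\bigr)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Extend $z$, $F$ and $V$ by zero to $t<0$. Given $t$, there is $t_0\in(t-2k^{-2},t-k^{-2})$ with $\|z(t_0)\|_{\mathbb H}\le k\|z\|$. Proposition \ref{prop:basic}(c) then gives \eqref{supglobal}.

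For \eqref{suplocal}, choose $t_0$ in the same interval with $\|z(t_0)\one_U\|_{\mathbb H}\le k\|z\|_U$. After time $t_0$, write $z=z_1+z_2$, where $z_1$ has initial value $z(t_0)\one_U$ and no source. By Proposition \ref{prop:basic}(c), $|z_1(t)|\le C_Bk^{N+1}\|z\|_U$.

The initial value and the source of $z_2$ vanish in $U$ and are bounded by $M=\|z\|_\infty+\|F\|_\infty$. Choose $\sigma,\sigma_0\in C^\infty(\overline\Omega)$ such that
\[
\sigma=0\text{ on }\Gamma',\quad \sigma=1\text{ outside }U,\quad \partial_\nu\sigma=0,\qquad \sigma_0\ge0,\quad d\partial_\nu\sigma_0=B+1 ,
\]
and set $Z=\exp\bigl(\Lambda k^2(t-t_0)+k(\sigma-1)+\sigma_0\bigr)$. If $\Lambda=\Lambda(B,U)$ is large, then $\cP Z+VZ\ge Z$ both in $\Omega$ and on $\Gamma$. Since $Z\ge1$ outside $U$, Proposition \ref{prop:basic}(a) gives $|z_2|\le MZ$. Finally, $Z(t)\le C_{B,U}\e^{-k}$ on $\Gamma'$.
\end{proof}

\begin{lemma}\label{lem:local}
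Bounded solutions of \eqref{sys} are unique. If $y_0$ takes values in a compact interval $I$ and $0<\varepsilon\le1$, then \eqref{sys} with $v=0$ has a bounded solution on some interval $(0,t_1)$, with $\dist(y,I)\le\varepsilon$.
\end{lemma}

\begin{proof}
The difference of two bounded solutions solves a linear problem with a bounded potential, so it vanishes. For existence, modify $R$ at distance greater than $1$ from $I$ to make it bounded and globally Lipschitz. The modified problem is solved by contraction. Its solution is $y_1+y_2$, where $\cP y_1=0$ and $y_1(0)=y_0$. By Proposition \ref{prop:basic}(a) and (c), $y_1$ takes values in $I$ and $|y_2(t)|\le Ct^{1/p}$. So the modification is inactive for small $t$.
\end{proof}

\section{The Carleman estimate}\label{sec:carleman}

We need the following weight function.

\begin{lemma}[{\cite[Lemma 1.1]{FI}, \cite[Lemma 2.68]{Co}}]\label{lem:eta}
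Let $\widetilde\Omega$ be a smooth bounded connected open set, and let $\omega_1\Subset\widetilde\Omega$ be nonempty and open. There is a function $\eta$, smooth up to the boundary, such that $\eta>0$ in $\widetilde\Omega$, $\eta=0$ on $\partial\widetilde\Omega$, and $\nabla\eta\ne0$ on the closure of $\widetilde\Omega\setminus\omega_1$.
\end{lemma}

Fix a nonempty (relatively) open set $\cO_0\Subset\cO$. We apply the lemma as follows.
\begin{itemize}
\item If $\cO\subset\Omega$, take $\widetilde\Omega=\Omega$ and $\omega_1\Subset\cO_0$.
\item If $\cO\subset\Gamma$, push a compact part of $\cO_0$ slightly outwards. This gives a smooth domain $\widetilde\Omega\supsetneq\Omega$ with $\Gamma\setminus\cO_0\subset\partial\widetilde\Omega$. Take $\omega_1\Subset\widetilde\Omega\setminus\overline\Omega$.
\end{itemize}
For a constant $\lambda\ge1$, to be fixed below, and a parameter $s\ge1$, define
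\[
\psi=\e^{\lambda\eta}-1,\qquad W=1+s^{-2}\e^{s\psi}.
\]
These functions do not depend on time. Since $\eta$ is comparable to the distance to $\partial\widetilde\Omega$,
\begin{equation}\label{psi}
\psi\ge c\dist(\cdot,\Gamma)\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\Gamma\setminus\cO_0 .
\end{equation}
We denote by $\psi_{\max}$ the maximum of $\psi$. We put $\theta=0$ in case (D) and $\theta=3/8$ in case (F).

\begin{lemma}[Carleman estimate]\label{lem:carleman}
There are $\lambda$, $s_0$ and $C$ with the following property. Let $s\ge s_0$. Let $\varphi\in\mathbb E$ vanish for $t$ near $0$ and near $T$, and suppose that $H=\cP^*\varphi\in L^2(Q)$. Then
\begin{equation}\label{Car}
s^{3/2}\|W\varphi\|_\Omega+s^{9/8}\|\varphi\|_\Gamma\le C\bigl(\|WH\|_\Omega+s^\theta\|H\|_\Gamma\bigr)+\e^{Cs}\bigl(|\varphi|_{\cO_0}+|H|_{\cO_0}\bigr).
\end{equation}
\end{lemma}

\begin{remark}
Two features distinguish \eqref{Car} from the boundary estimate of \cite{CGKM}.
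\begin{itemize}
\item The normal derivative on $\cO_0$ is removed by mollifying at an exponentially small scale. This needs only a fraction of a derivative of $\varphi$, which is why $L^2$ sources are allowed.
\item The source on $\Gamma\setminus\cO_0$ carries no exponential weight. This will produce the small boundary values.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:carleman}]
Write $\mathcal I=|\varphi|_{\cO_0}+|H|_{\cO_0}$. By Proposition \ref{prop:basic}, $\|\varphi\|_{\mathbb E}\le C\|H\|$.

\medskip\noindent\textbf{Step 1. Compactly supported functions.}
We recall the proof of the classical inequality
\begin{equation}\label{inner}
s^{3/2}\|\e^{s\psi}w\|_{L^2}\le C\|\e^{s\psi}(\partial_t+d\Delta)w\|_{L^2},\qquad w\in C_c^\infty\bigl(\mathbb R\times(\widetilde\Omega\setminus\overline{\omega_1})\bigr).
\end{equation}
With $u=\e^{s\psi}w$, we have $\e^{s\psi}(\partial_t+d\Delta)w=M_1u+M_2u$, where
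\[
M_1u=\partial_tu-ds(2\nabla\psi\cdot\nabla u+u\Delta\psi),\qquad M_2u=d(\Delta u+s^2|\nabla\psi|^2u).
\]
Integration by parts gives
\[
2\int M_1u\,M_2u=d^2\int\Bigl(4s\nabla^2\psi(\nabla u,\nabla u)+4s^3\nabla^2\psi(\nabla\psi,\nabla\psi)u^2-su^2\Delta^2\psi\Bigr).
\]
On the support of $u$ we have $\nabla^2\psi\ge-C\lambda\e^{\lambda\eta}$ and $\nabla^2\psi(\nabla\psi,\nabla\psi)\ge(c\lambda^4-C\lambda^3)\e^{3\lambda\eta}$. Multiplying $M_2u$ by $\e^{\lambda\eta}u$ and integrating, we also find
\[
\int\e^{\lambda\eta}|\nabla u|^2\le Cs^2\lambda^2\int\e^{3\lambda\eta}u^2+C_\lambda\int\bigl(|uM_2u|+u^2\bigr).
\]
Therefore
\[
\int|M_1u+M_2u|^2\ge\int|M_2u|^2+(c\lambda^4-C\lambda^3)s^3\int\e^{3\lambda\eta}u^2-C_\lambda s\int\bigl(|uM_2u|+u^2\bigr).
\]
We fix $\lambda$ large. Then \eqref{inner} follows for large $s$.

\medskip\noindent\textbf{Step 2. Cutting off and mollifying.}
We prove that
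\begin{equation}\label{bulk}
s^{3/2}\|\e^{s\psi}\varphi\|_\Omega\le C\bigl(\|\e^{s\psi}H\|_\Omega+s^2\|H\|\bigr)+\e^{Cs}\mathcal I .
\end{equation}
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. If $\cO\subset\Omega$, let $\chi_1$ be a smooth cut-off that vanishes near $\overline{\omega_1}$ and equals $1$ outside a compact subset of $\cO_0$. If $\cO\subset\Gamma$, let $\chi_1=1$. Set $\chi_s=\chi(s\eta)\chi_1$. Let $w$ be equal to $\chi_s\varphi$ in $\Omega_T$ and to zero elsewhere in $\mathbb R^{N+1}$.

For $\vartheta\in C_c^\infty(\mathbb R^{N+1})$, testing $\cP^*\varphi=H$ with $\xi=\chi_s\vartheta$ gives
\[
\int w(\partial_t\vartheta-d\Delta\vartheta)=\int_{\Omega_T}H\xi+d\int_{\Omega_T}\varphi\,(2\nabla\chi_s\cdot\nabla\vartheta+\vartheta\Delta\chi_s)+\int_{\Gamma_T}(H\xi-\varphi\,\cP\xi).
\]
For large $s$, the middle integral splits into two parts. One lies over the support of $\nabla\chi_1$, which is contained in $\cO_0$. The other lies over the layer $\{1/s\le\eta\le2/s\}$, and there we integrate by parts to remove the derivative from $\vartheta$. All boundary integrals are taken over $(\cO_0\cap\Gamma)_T$, because $\chi_s$ vanishes near $\Gamma\setminus\cO_0$. Hence, in the sense of distributions,
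\[
-(\partial_t+d\Delta)w=\chi_sH\one_{\Omega_T}+E+D .
\]
Here $E$ is a function supported in the layer, with $\|E\|_{L^2}\le Cs^2\|H\|$. The distribution $D$ is supported in $[0,T]\times(\overline\Omega\cap\operatorname{supp}\chi_s)$ and satisfies
\[
|\langle D,\vartheta\rangle|\le Cs^2\,\mathcal I\,\|\vartheta\|_{C^2}.
\]

Let $\rho_\kappa$ be a standard mollifier in $(t,x)$ at the scale $\kappa=\e^{-4(\psi_{\max}+1)s}$. Since $\kappa\ll1/s$, inequality \eqref{inner} applies to $w*\rho_\kappa$. The weight $\e^{s\psi}$ changes by a bounded factor over distances $\kappa$, and it is bounded on the support of $E$. Also, $|D*\rho_\kappa|\le Cs^2\kappa^{-N-3}\mathcal I$. Thus $s^{3/2}\|\e^{s\psi}(w*\rho_\kappa)\|_{L^2}$ is bounded by the right-hand side of \eqref{bulk}.

Extension by zero is bounded on $H^{1/4}$, so $\|w\|_{H^{1/4}(\mathbb R^{N+1})}\le Cs\|\varphi\|_{\mathbb E}\le Cs\|H\|$. By the choice of $\kappa$,
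\[
s^{3/2}\|\e^{s\psi}(w-w*\rho_\kappa)\|_{L^2}\le Cs^{5/2}\e^{s\psi_{\max}}\kappa^{1/4}\|H\|\le C\|H\| .
\]

It remains to estimate $(1-\chi_s)\varphi$. On the support of $1-\chi(s\eta)$ the weight is bounded, and we use $\|\varphi\|\le C\|H\|$. For $(1-\chi_1)\varphi$, the same mollification gives
\[
\|(1-\chi_1)\varphi\|_\Omega\le C\kappa^{1/4}\|H\|+C\kappa^{-(N+1)/2}|\varphi|_{\cO_0}.
\]
This proves \eqref{bulk}.

\medskip\noindent\textbf{Step 3. The boundary layer.}
Let $r=s^{-3/4}$ and $\Omega^r=\{x\in\Omega:\dist(x,\Gamma)>r\}$, and set
\[
X=s^{3/2}\|\varphi\|_\Omega+s^{3/4}\|\nabla\varphi\|_\Omega,\qquad Y=s^{3/2}\|\varphi\|_{\Omega^r}.
\]
For small $\tau\ge0$ and $u\in H^1(\Omega)$, the trace inequality
\[
\int_{\{\dist(\cdot,\Gamma)=\tau\}}u^2\,\d S\le C\|u\|_{L^2(\Omega)}\|u\|_{H^1(\Omega)}
\]
holds uniformly in $\tau$. We use it once with $\tau=0$, and once after integration over $\tau\in(0,r)$. For large $s$ this yields
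\begin{equation}\label{trace}
s^{9/8}\|\varphi\|_\Gamma\le CX,\qquad X\le C\bigl(s^{3/4}\|\nabla\varphi\|_\Omega+Y\bigr).
\end{equation}
In case (D), interpolation and Proposition \ref{prop:basic}(b) give $\|\nabla\varphi\|_\Omega^2\le C\|\varphi\|_\Omega\|H\|$. In case (F), testing the equation with $\varphi$ gives $d\|\nabla\varphi\|_\Omega^2\le\|H\|_\Omega\|\varphi\|_\Omega+\|H\|_\Gamma\|\varphi\|_\Gamma$. In both cases,
\[
s^{3/2}\|\nabla\varphi\|_\Omega^2\le CX\bigl(\|H\|_\Omega+s^\theta\|H\|_\Gamma\bigr).
\]
Together with \eqref{trace}, this implies
\begin{equation}\label{layer}
s^{3/2}\|\varphi\|_\Omega+s^{9/8}\|\varphi\|_\Gamma\le C\bigl(\|H\|_\Omega+s^\theta\|H\|_\Gamma+Y\bigr).
\end{equation}

\medskip\noindent\textbf{Step 4. Conclusion.}
By \eqref{psi}, $\e^{s\psi}\ge\e^{cs^{1/4}}\ge s^2$ on $\Omega^r$ for large $s$. Hence $Y\le s^{-1/2}\|\e^{s\psi}\varphi\|_\Omega$. Dividing \eqref{bulk} by $s^2$ shows that this last quantity is bounded by the right-hand side of \eqref{Car}. Adding \eqref{layer} completes the proof.
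\end{proof}

\section{Global exact controllability}\label{sec:control}

We first deduce an observability inequality with potentials and sources. For $V\in L^\infty(Q)$, write
\[
A(V)=1+\|V\|_{L^\infty(\Omega_T)}^{2/3}.
\]

\begin{proposition}\label{prop:obs}
Let $J\subset(0,T)$ be a compact interval and let $B>0$. There is $C=C(J,B)$ with the following property. Suppose that $|V|\le B$ on $\Gamma_T$ and $s\ge CA(V)$. Then every $\varphi\in\mathbb E$ with $H=\cP^*\varphi+V\varphi\in L^2(Q)$ satisfies
\begin{equation}\label{obs}
\|W\varphi\|_{L^2(J\times\Omega)}+\|\varphi\|_{L^2(J\times\Gamma)}\le C\|WH\|+\e^{Cs}\bigl(|\varphi|_{\cO_0}+\|H\|_{\cO_0}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that the closed $\tau$-neighborhood $J'$ of $J$ lies in $(0,T)$. Take $\zeta_0\in C_c^\infty(\operatorname{int}J';[0,1])$ with $\zeta_0=1$ on $J$ and $|\zeta_0'|\le2/\tau$. Put $\zeta=\zeta_0^n$, where $n=(\psi_{\max}+2)s$. Distinguishing the cases $\zeta_0\ge1/\e$ and $\zeta_0<1/\e$, we get
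\[
|\zeta'|\le\frac{Cs}\tau\bigl(\zeta+\e^{-n}\one_{J'}\bigr).
\]
We apply \eqref{Car} to $\zeta\varphi$, for which
\[
\cP^*(\zeta\varphi)=\zeta H-V\zeta\varphi-\zeta'(\one_\Omega+\beta\one_\Gamma)\varphi .
\]
The terms proportional to $\zeta\varphi$ are absorbed by the left-hand side as soon as
\[
\|V\|_{L^\infty(\Omega_T)}+s/\tau\le cs^{3/2},\qquad s^\theta(B+\beta s/\tau)\le cs^{9/8},
\]
with $c$ small. Since $\beta\theta=0$, both conditions hold if
\begin{equation}\label{srange}
s\ge C_B\bigl(A(V)+\tau^{-8}\bigr).
\end{equation}
On $\cO_0$ we have $|\cP^*(\zeta\varphi)|\le|H|+Cs^{3/2}|\varphi|$, and on $\overline\Omega$ we have $\e^{-n}W\le2\e^{-2s}$. After enlarging $C_B$ we obtain, under \eqref{srange},
\begin{multline}\label{onestep}
\|W\varphi\|_{L^2(J\times\Omega)}+\|\varphi\|_{L^2(J\times\Gamma)}\\
\le\|WH\|+\e^{C_1s}\bigl(|\varphi|_{\cO_0}+\|H\|_{\cO_0}\bigr)+\e^{-s}\|\varphi\|_{L^2(J'\times\overline\Omega)} .
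\end{multline}
The constants $C_1$ and $C_B$ do not depend on $J$ or $\tau$.

We remove the last term by iteration. Put $\mathcal D=\|H\|+|\varphi|_{\cO_0}$. Choose $C_2\ge1$ so that the first two terms on the right of \eqref{onestep} add up to at most $\e^{C_2s}\mathcal D$. Set
\[
q=1+\frac1{2C_2},\qquad \tau_j=\tau_0q^{-j/8},\qquad s_j=s_*q^j,\qquad s_*=C_B\bigl(A(V)+\tau_0^{-8}\bigr),
\]
where $\tau_0$ is so small that $\sum_j\tau_j<\dist(J,\{0,T\})$. Let $J^{(0)}=J$, and let $J^{(j+1)}$ be the closed $\tau_j$-neighborhood of $J^{(j)}$. Each pair $(s_j,\tau_j)$ satisfies \eqref{srange}. So the bounded sequence $a_j=\|\varphi\|_{L^2(J^{(j)}\times\overline\Omega)}$ obeys
\[
a_j\le\e^{C_2s_j}\mathcal D+\e^{-s_j}a_{j+1}.
\]
Since $\sum_{i<j}s_i=2C_2(s_j-s_*)$, it follows that
\[
\|\varphi\|_{L^2(J\times\overline\Omega)}\le\e^{2C_2s_*}\sum_{j\ge0}\e^{-C_2s_j}\,\mathcal D\le\e^{C(J,B)A(V)}\mathcal D .
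\]
Now fix $\tau$ and apply this bound with $J'$ in place of $J$. If $s\ge C(J',B)A(V)$, the last term of \eqref{onestep} is at most $\mathcal D$. This gives \eqref{obs}.
\end{proof}

The next result separates the cost of the control from the size of the boundary values.

\begin{proposition}\label{prop:lin}
Let $J$ and $B$ be as above. There is $C=C(J,B)$ with the following property. Suppose that $|V|\le B$ on $\Gamma_T$, that $s\ge CA(V)$, and that $F\in L^p(Q)$ vanishes for $t\notin J$. Then there are $z\in\mathbb E$ and a control $v$, vanishing outside $(\cO_0)_T$, such that
\begin{gather}
\cP z+Vz=F+v\one_\cO,\qquad z(0)=z(T)=0,\label{lin}\\
\|z\|_\infty+\|v\|_\infty\le\e^{Cs}\|F\|_{L^p(Q)}.\label{cost}
\end{gather}
If $F$ is bounded and vanishes outside $J\times K$, where $K\subset\Omega$ is compact, then also
\begin{equation}\label{small}
\|z\|_{L^\infty(\Gamma'_T)}\le C_K\e^{-c_Ks}\|F\|_\infty .
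\end{equation}
The positive constants $C_K$ and $c_K$ depend only on $J$, $B$ and $K$.
\end{proposition}

\begin{proof}
Let $C$ be the constant in \eqref{obs}, and put
\[
\widehat W=CW+\e^{Cs}\one_{\cO_0},\qquad \|F\|_*=\|F/W\|_\Omega+\|F\|_\Gamma .
\]
For every $\varphi$ as in Proposition \ref{prop:obs},
\[
\Bigl|\int_QF\varphi\Bigr|\le\|F\|_*\Bigl(2\|\widehat W(\cP^*+V)\varphi\|+\e^{Cs}|\varphi|_{\cO_0}\Bigr).
\]
The Hahn--Banach theorem provides $\tilde z\in L^2(Q)$ and $v\in L^\infty((\cO_0)_T)$ such that
\begin{equation}\label{dual}
\|\tilde z/\widehat W\|\le2\|F\|_*,\qquad \|v\|_\infty\le\e^{Cs}\|F\|_*,
\end{equation}
and $\int_Q\tilde z\,(\cP^*+V)\varphi=\int_Q(F+v)\varphi$ for all such $\varphi$. We have extended $v$ by zero.

Let $z$ solve $\cP z+Vz=F+v$ with $z(0)=0$. Integration by parts gives
\[
\int_Q(\tilde z-z)(\cP^*+V)\varphi=(z(T),\varphi(T))_{\mathbb H}.
\]
The source $(\cP^*+V)\varphi\in L^2(Q)$ and the final value $\varphi(T)\in\mathbb H$ can be prescribed independently. Hence $\tilde z=z$ and $z(T)=0$. Estimate \eqref{cost} follows from \eqref{dual} and from \eqref{supglobal} with $k=s$, after enlarging $C$.

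Now suppose that $F$ vanishes outside $J\times K$, and let $2c=\min_K\psi>0$. Then $\|F\|_*\le Cs^2\e^{-2cs}\|F\|_\infty$. By \eqref{psi}, the set
\[
U=\{x\in\overline\Omega\setminus\overline{\cO_0}:\psi(x)<c\}
\]
is a neighborhood of $\Gamma'$. In $U_T$ we have $F+v=0$ and $\widehat W\le C\e^{cs}$. So \eqref{dual} gives
\[
\|z\|_U\le Cs^2\e^{-cs}\|F\|_\infty .
\]
Apply \eqref{suplocal} with $k=(C+c)s$, where $C$ is the constant in \eqref{cost}. We obtain \eqref{small} with $c_K=c/2$.
\end{proof}

To pass to nonlinear problems we use a standard fixed point argument, in a form that preserves pointwise bounds.

\begin{lemma}\label{lem:fix}
Let $\Lambda,\varrho\ge0$ be bounded measurable functions on $\overline\Omega$, let $M>0$, and let $F\in L^2(Q)$. Let $\mathcal N(t,x,\xi)$ be measurable, continuous in $\xi$, and such that
\[
|\mathcal N(t,x,\xi)|\le\Lambda(x)|\xi|\qquad\text{for }|\xi|\le\varrho(x).
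\]
Suppose that, for every $V$ with $|V|\le\Lambda$, problem \eqref{lin} has a solution with $|z|\le\varrho$ and $|v|\le M$. Then the same is true with $Vz$ replaced by $\mathcal N(t,x,z)$.
\end{lemma}

\begin{proof}
Let $\mathcal K=\{\xi\in L^2(Q):|\xi|\le\varrho\}$, and fix $\mu>0$. For $\xi\in\mathcal K$, set
\[
V_\xi=\frac{\mathcal N(t,x,\xi)\,\xi}{\xi^2+\mu},
\]
so that $|V_\xi|\le\Lambda$. Let $\Phi(\xi)$ be the set of all $z\in\mathcal K$ that solve \eqref{lin} with $V=V_\xi$ for some $|v|\le M$.

These sets are nonempty and convex. They lie in a bounded subset of $\mathbb E$ independent of $\xi$ and $\mu$, and hence in a compact subset of $L^2(Q)$. The graph of $\Phi$ is closed, by dominated convergence for the potentials and weak-$*$ compactness for the controls. Kakutani's theorem gives a fixed point $z_\mu$. Since
\[
|V_{z_\mu}z_\mu-\mathcal N(t,x,z_\mu)|\le\Lambda\sqrt\mu/2,
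\]
the same compactness lets us pass to the limit along a sequence $\mu\to0$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Assume {\rm(D)} or {\rm(F)}. Let $f$ and $g$ be locally bounded and locally Lipschitz as in the introduction, and let $f$ satisfy \eqref{growth}. Let $y_0\in\mathbb H$ be bounded, and let $y^\sharp$ be a bounded solution of $\cP y^\sharp+R(y^\sharp)=0$ on some interval $(T_1,T)$. Then there is $v\in L^\infty(\cO_T)$ such that \eqref{sys} has a unique bounded solution on $(0,T)$, and
\[
y(T)=y^\sharp(T).
\]
Moreover, let $\varepsilon>0$, let $J_0\subset(0,T)$ be a compact interval, and let $h\in C([0,T]\times\Gamma)$. Let $I$ be a compact interval containing the values of $y_0$, $y^\sharp$ and $h$. Then $v$ can be chosen so that, in addition,
\begin{equation}\label{track}
|y_\Gamma-h|\le\varepsilon\ \text{ a.e.\ on }J_0\times\Gamma',\qquad \dist(y_\Gamma,I)\le\varepsilon\ \text{ a.e.\ on }\Gamma'_T .
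\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\varepsilon\le1$.

\medskip\noindent\textbf{Step 1. A path from the initial state to the target.}
Lemma \ref{lem:local} gives an uncontrolled solution $y^\flat$ on some interval $(0,t_1)$, with $y^\flat(0)=y_0$ and $\dist(y^\flat,I)\le\varepsilon/3$. Choose $\tilde h\in C^\infty([0,T]\times\overline\Omega)$ with $|\tilde h-h|\le\varepsilon/3$ on $\Gamma_T$.

Let $\zeta^\flat,\zeta^\sharp\in C^\infty([0,T];[0,1])$ have disjoint supports, contained in $[0,t_1)\setminus J_0$ and in $(T_1,T]\setminus J_0$, respectively. We require $\zeta^\flat=1$ near $0$ and $\zeta^\sharp=1$ near $T$. The function
\[
\bar y=\zeta^\flat y^\flat+\zeta^\sharp y^\sharp+(1-\zeta^\flat-\zeta^\sharp)\tilde h
\]
joins $y_0$ to $y^\sharp(T)$ and satisfies \eqref{track} with $\varepsilon/3$ in place of $\varepsilon$. Its residual $F_0=\cP\bar y+R(\bar y)$ is bounded and vanishes for $t$ near $0$ and $T$. Fix a compact interval $J\subset(0,T)$ whose interior contains the time support of $F_0$.

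Let $L>0$ be a Lipschitz constant for $f$ and $g$ on $\{|\xi|\le\|\bar y\|_\infty+2\}$. For the rest of the proof, $C$ denotes the constant $C(J,L)$ of Proposition \ref{prop:lin}. We put $C_*=\exp\bigl(C^2(1+L^{2/3})\bigr)$.

\medskip\noindent\textbf{Step 2. Moving the residual away from the boundary.}
Choose $G\in C_c^\infty(\operatorname{int}J\times\Gamma)$ with
\[
\|F_0-G\|_{L^p(\Gamma_T)}\le\frac{\varepsilon}{6C_*}.
\]
There is a smooth function $\ell$, vanishing for $t\notin J$, such that
\[
|\ell|\le1\ \text{ in }Q,\qquad \ell=0\ \text{ and }\ d\partial_\nu\ell=-G\ \text{ on }\Gamma_T .
\]
To obtain it, extend $G$ along the normals, multiply by $\dist(\cdot,\Gamma)/d$, and cut off close to $\Gamma$.

Put $\tilde y=\bar y+\ell$ and $F_1=\cP\tilde y+R(\tilde y)$. Then $F_1$ is bounded, vanishes for $t\notin J$, and equals $F_0-G$ on $\Gamma_T$. So we can choose a compact set $K\subset\Omega$ so large that $S=F_1\one_K$ satisfies
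\[
\|F_1-S\|_{L^p(Q)}\le\frac{\varepsilon}{3C_*}.
\]

\medskip\noindent\textbf{Step 3. Removing the small part of the residual.}
For every $V$ with $|V|\le L$, apply Proposition \ref{prop:lin} with $F=S-F_1$ and $s=C(1+L^{2/3})$. It gives a solution of \eqref{lin} with $\|z\|_\infty+\|v\|_\infty\le\varepsilon/3$. We may therefore apply Lemma \ref{lem:fix} with
\[
\mathcal N(t,x,\xi)=R(\tilde y+\xi)-R(\tilde y),\qquad \Lambda=L,\qquad \varrho=\varepsilon/3 .
\]
Let $(z_1,v_1)$ be the resulting pair. The function $\hat y=\tilde y+z_1$ is bounded and solves
\begin{equation}\label{hat}
\cP\hat y+R(\hat y)=S+v_1\one_\cO,\qquad \hat y(0)=y_0,\qquad \hat y(T)=y^\sharp(T).
\end{equation}
Moreover, $|\hat y-\bar y|\le\varepsilon/3$ on $\Gamma_T$.

\medskip\noindent\textbf{Step 4. Replacing the interior source by a control.}
Let $s$ be large, and set $M_s=\e^{Cs}\|S\|_{L^p(Q)}+1$. We apply Lemma \ref{lem:fix} with $F=-S$, $M=M_s$, and
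\[
\mathcal N(t,x,\xi)=\bigl(R(\hat y+\xi)-R(\hat y)\bigr)\one_{\Omega\cup\Gamma'},\qquad
\varrho=\begin{cases}\varepsilon/3&\text{on }\Gamma',\\ M_s&\text{elsewhere.}\end{cases}
\]
On $\Gamma$ we can take $\Lambda=L$, whatever the value of $s$. In $\Omega$ we use \eqref{growth}, the local Lipschitz property of $f$ and the boundedness of $\hat y$. They show that for every $\gamma>0$ there is $C_\gamma$, independent of $s$, such that we can take
\[
\Lambda=C_\gamma+\gamma\log^{3/2}(2+M_s)\qquad\text{in }\Omega .
\]
Every potential with $|V|\le\Lambda$ then satisfies $A(V)\le C'_\gamma+\gamma^{2/3}Cs$, with $C'_\gamma$ independent of $s$. Fix $\gamma$ so that $\gamma^{2/3}C^2\le1/2$. Then choose $s$ so large that
\[
s\ge2CC'_\gamma,\qquad C_K\e^{-c_Ks}\|S\|_\infty\le\varepsilon/3 .
\]
With this choice $s\ge CA(V)$ for all these potentials, and \eqref{cost} and \eqref{small} verify the hypothesis of Lemma \ref{lem:fix}. We obtain bounded functions $z_2$ and $v_2$ such that
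\[
\cP z_2+\mathcal N(t,x,z_2)=-S+v_2\one_\cO,\qquad z_2(0)=z_2(T)=0,\qquad |z_2|\le\varepsilon/3\ \text{ on }\Gamma'_T .
\]
Add this equation to \eqref{hat}. The function $y=\hat y+z_2$ is a bounded solution of \eqref{sys} with the bounded control
\[
v=v_1+v_2+\bigl(g(t,x,y)-g(t,x,\hat y)\bigr)\one_{\cO\cap\Gamma}.
\]
It satisfies $y(T)=y^\sharp(T)$. Since $|y-\bar y|\le2\varepsilon/3$ on $\Gamma'_T$, it also satisfies \eqref{track}. Uniqueness follows from Lemma \ref{lem:local}.
\end{proof}

\begin{remark}
If $f(t,x,0)=0$ and $g(t,x,0)=0$, the choice $y^\sharp=0$ gives global null controllability in any time. For autonomous equations, $y^\sharp$ may be any bounded steady state, stable or not. The theorem applies to the radiation law and to explosive reactions such as $g=-|\xi|^{q-1}\xi$ or $g=-\e^\xi$, even when $T$ exceeds the blow-up time of the uncontrolled solution.

If $\cO\subset\Omega$, then $\Gamma'=\Gamma$. By \eqref{track}, $g$ then needs to be defined only on an open interval containing $I$. This covers $g=\log\frac{1+\xi}{1-\xi}$ when $I\subset(-1,1)$. The constraint concerns the boundary values only, and the state inside $\Omega$ may become very large.
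\end{remark}

\begin{remark}
Dynamic boundary conditions without surface diffusion, that is $\beta=1$ and $\delta=0$, are not covered. In that case Proposition \ref{prop:basic}(b) is unavailable, and the energy identity gives \eqref{layer} only with $\theta=3/8$. This is too weak to absorb the boundary term of size $s/\tau$ created by the time cut-off in Proposition \ref{prop:obs}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BZ} J. A. B\'arcena-Petisco and E. Zuazua, Tracking controllability for the heat equation, \emph{IEEE Trans. Automat. Control} \textbf{70} (2025).

\bibitem{CGKM} S. E. Chorfi, G. El Guermai, A. Khoutaibi and L. Maniar, Boundary null controllability for the heat equation with dynamic boundary conditions, \emph{Evol. Equ. Control Theory} \textbf{12} (2023), 542--566.

\bibitem{CM} S. E. Chorfi and L. Maniar, Controllability and inverse problems for parabolic systems with dynamic boundary conditions, arXiv:2409.10302.

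\bibitem{Co} J.-M. Coron, \emph{Control and Nonlinearity}, American Mathematical Society, 2007.

\bibitem{Dan} D. Daners, Heat kernel estimates for operators with boundary conditions, \emph{Math. Nachr.} \textbf{217} (2000), 13--41.

\bibitem{Dav} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{DFG} A. Doubova, E. Fern\'andez-Cara and M. Gonz\'alez-Burgos, On the controllability of the heat equation with nonlinear boundary Fourier conditions, \emph{J. Differential Equations} \textbf{196} (2004), 385--417.

\bibitem{ELM} S. Ervedoza, J. Lemoine and A. M\"unch, Exact controllability of semilinear heat equations through a constructive approach, \emph{Evol. Equ. Control Theory} \textbf{12} (2023), 567--599.

\bibitem{FGGP} E. Fern\'andez-Cara, M. Gonz\'alez-Burgos, S. Guerrero and J.-P. Puel, Exact controllability to the trajectories of the heat equation with Fourier boundary conditions: the semilinear case, \emph{ESAIM Control Optim. Calc. Var.} \textbf{12} (2006), 466--483.

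\bibitem{FZ} E. Fern\'andez-Cara and E. Zuazua, Null and approximate controllability for weakly blowing up semilinear heat equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{17} (2000), 583--616.

\bibitem{FI} A. V. Fursikov and O. Yu. Imanuilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{Go} G. R. Goldstein, Derivation and physical interpretation of general boundary conditions, \emph{Adv. Differential Equations} \textbf{11} (2006), 457--480.

\bibitem{Gu} S. Guerrero, Local exact controllability to the trajectories of the Navier--Stokes system with nonlinear Navier-slip boundary conditions, \emph{ESAIM Control Optim. Calc. Var.} \textbf{12} (2006), 484--544.

\bibitem{KMO} A. Khoutaibi, L. Maniar and O. Oukdach, Null controllability for semilinear heat equation with dynamic boundary conditions, \emph{Discrete Contin. Dyn. Syst. Ser. S} \textbf{15} (2022), 1525--1546.

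\bibitem{LR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations} \textbf{20} (1995), 335--356.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.

\bibitem{MMS} L. Maniar, M. Meyries and R. Schnaubelt, Null controllability for parabolic equations with dynamic boundary conditions, \emph{Evol. Equ. Control Theory} \textbf{6} (2017), 381--407.

\bibitem{Mi} L. Miller, A direct Lebeau--Robbiano strategy for the observability of heat-like semigroups, \emph{Discrete Contin. Dyn. Syst. Ser. B} \textbf{14} (2010), 1465--1485.

\end{thebibliography}

\end{document}
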